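\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hV}{\hat V}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Local convergence to a generalized Gibbs ensemble\\ in the quenched Luttinger model}
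\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a Luttinger model with a non-local interaction reaches a steady state after a domain wall and interaction quench.
Langmann, Lebowitz, Mastropietro, and Moosavi proved that the density, the current, and the two-point function converge at zero temperature if the plasmon group velocity is positive.
We prove that the whole state converges, in norm on the observables of any bounded interval, and that its limit is a generalized Gibbs ensemble.
At any uniform temperature we replace positivity by a condition that is necessary and sufficient.
It holds for every stable, exponentially decaying interaction, but fails for some arbitrarily weak Schwartz interactions.
When the group velocity has zeros of finite order we find the sharp rate of convergence.
We also prove convergence for different left and right temperatures, without expanding in their difference and for group velocities of either sign.
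The electrical conductance of the final state is always $e^2/h$, whereas the heat current exceeds its universal value as soon as the group velocity changes sign.
\end{abstract}

\section{Introduction}
\label{Sec:Intro}

An isolated quantum system prepared with different densities or temperatures on its two sides can come to rest only locally.
One fixes an interval $[-\ell,\ell]$ inside a system of length $L$, lets $L\to\infty$ and then $t\to\infty$, and asks whether the state of the interval has a limit.
For an integrable system the limit is expected to be a \emph{generalized Gibbs ensemble} (GGE) built from the conserved quantities \cite{RDYO}.
Results of this kind are known for harmonic crystals \cite{SL,DKM}, for the XY chain \cite{AP}, and, in trace norm, for free lattice bosons \cite{CDEO}.
Much less has been proved for interacting fermions.

The Luttinger model with a non-local interaction is a natural test case.
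Its excitations are bosons, called \emph{plasmons}, with a non-linear dispersion relation $\omega(p)$ \cite{ML}.
Langmann, Lebowitz, Mastropietro, and Moosavi \cite{LLMM} started this model in the ground state with coupling $\lambda$ and a step in the chemical potential, and evolved it with coupling $\lambda'$ and no step.
Their main theorem \cite[Theorem~2.2]{LLMM} assumes that $\omega'>0$ and that the Fourier transform of the potential has two integrable derivatives.
It states that the density, the current, and the fermion two-point function converge, and it yields the conductance $e^2/h$.
They left open whether the higher correlation functions are those of an equilibrium state when $\lambda=\lambda'$, and whether the final state is a GGE when $\lambda\ne\lambda'$.

For homogeneous quenches that switch the interaction on or off, agreement of one- and two-point functions with a GGE had been found in \cite{C,IC}.
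The authors of \cite{LLMM} later considered a temperature profile, with $\lambda=\lambda'$ \cite{LLMM2}.
By formal series and a Riemann--Lebesgue argument they obtained a steady state with two plasmon temperatures, and for $\omega'>0$ the heat current $\pi(T_\rL^2-T_\rR^2)/12$.
The conformally invariant case of a local interaction was developed in \cite{GLM}.
For non-local interactions, Moosavi \cite{Mo} solved the Euler-scale hydrodynamic equations and gave a formal derivation of them.
We know of no proof that the full state converges for a non-local interaction, and of no necessary and sufficient condition for convergence.

In this paper we obtain both.
At any uniform temperature, the state converges if and only if $e^{it\omega}\to0$ weakly.
The convergence then holds in norm on each local fermion algebra, which is the continuum version of trace-norm convergence of reduced density matrices.
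The limit is a GGE whose exponent is linear in the plasmon numbers.
This answers the two questions above.
We also find the rate of convergence, and we prove the result predicted in \cite{LLMM2} for all positive temperatures, allowing in addition an interaction quench and negative group velocities.

The proofs rest on one observation.
Two Gaussian plasmon states become equal on an interval after each is averaged over a suitable random gauge transformation.
This gives all fermion correlation functions without vertex operators, and it gives a Lipschitz bound on the local distance of the two states.
The bound is a local, fermionic counterpart of the trace-distance estimate of Bittel et al.\ \cite{BMMTL} for finitely many bosonic modes.
For two temperatures we use the asymptotic velocity, as in \cite{AP}, together with a volume-independent estimate that builds on an idea of Nam, Napi\'orkowski, and Solovej \cite{NNS}.

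The results are stated in Sec.~\ref{Sec:Results}.
Sec.~\ref{Sec:Gauss} treats Gaussian states, and Sec.~\ref{Sec:Evolution} the thermodynamic limit after the quench.
The three theorems are proved in Secs.~\ref{Sec:Approach}--\ref{Sec:Two}.
Sec.~\ref{Sec:Concl} says what remains open, and Appendix~\ref{App:Profile} contains the estimates for a temperature profile.

\section{Formulation and results}
\label{Sec:Results}

We use the model of \cite{LLMM}, in units where $e=\hbar=k_B=1$.
On a circle of length $L$, let $\psi^\pm_r(x)$ be antiperiodic fields for right- ($r=+$) and left- ($r=-$) moving fermions, with momenta measured from the Fermi points.
Let $\rho_r={:}\psi^+_r\psi^-_r{:}$ be their densities and $Q_r=\int\rho_r$ their charges.
The total density is $\rho=\rho_++\rho_-$, the current is $j=v_F(\rho_+-\rho_-)$, and
\begin{equation}
H_\lambda=\sum_r\int dx\,{:}\psi^+_r(x)(-irv_F\partial_x)\psi^-_r(x){:}
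+\lambda\int dx\,dy\,V(x-y)\rho(x)\rho(y).
\end{equation}
The Fourier coefficients of $V$ are the values of a fixed real even function $\hV$ on $\R$.
Throughout we assume:
\begin{enumerate}
\item[(V1)] $\inf_p(\pi v_F+2\lambda\hV(p))>0$, and the same for $\lambda'$;
\item[(V2)] $|\hV(p)|\le C(1+|p|)^{-1-\varepsilon}$ for some $0<\varepsilon\le1$;
\item[(V3)] $\hV$ is continuous almost everywhere, absolutely continuous near $0$, and satisfies $\int_0^1|\hV(p)-\hV(0)|\,dp/p<\infty$.
\end{enumerate}
The first two are the conditions used in \cite{LLMM} to define the model.
The third holds whenever $\int(1+|x|)|V(x)|\,dx<\infty$.
We set
\begin{equation}
v_\lambda=v_F\sqrt{1+2\lambda\hV/\pi v_F},\qquad
K_\lambda=e^{2\varphi_\lambda}=\frac{v_F}{v_\lambda},\qquad
\omega_\lambda(p)=p\,v_\lambda(p),\qquad \omega=\omega_{\lambda'}.
\end{equation}
Write $\Phi=(\rho_+,\rho_-)$ and $P=-i\partial_x$, and let the Pauli matrices $\sigma_x,\sigma_z$ act on the index $r$.
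In the \emph{neutral sector} $Q_\pm=0$, bosonization gives, up to a constant,
\begin{equation}
H_\lambda=\tfrac12{:}\ip{\Phi}{h_\lambda(P)\Phi}{:},\qquad
h_\lambda=2\pi v_F+2\lambda\hV(1+\sigma_x)=2\pi v_\lambda e^{-2\varphi_\lambda\sigma_x}.
\end{equation}

\paragraph{Initial states.}
The domain wall is $W(x)=-\frac12\tanh(x/d)$ with $d>0$.
The function $w=-W'$ has the positive Fourier transform $\hat w(p)=(\pi dp/2)/\sinh(\pi dp/2)$.
On the circle we use the convolution $W^L$ of $w$ with the $L$-periodic extension of $-\frac12\sgn x$.
It differs from the periodic profile of \cite{LLMM} by exponentially small terms.

At a uniform temperature $T_\rL=T_\rR=T\ge0$, the initial state is the Gibbs state of $H_\lambda-\mu\int W^L\rho$ in the neutral sector.
For $T=0$ this is the ground state used in \cite{LLMM}.
It is obtained from the corresponding state of $H_\lambda$ by a unitary transformation that shifts each $\rho_r$ by
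\begin{equation}
\label{m0}
\frac{\mu}{2\pi}\,\kappa(P)W^L,\qquad \kappa=K_\lambda/v_\lambda ;
\end{equation}
see \cite[Sec.~4]{LLMM}.

For different temperatures $T_{\rL}=1/\beta_{\rL}>0$ and $T_{\rR}=1/\beta_{\rR}>0$, put $\beta(x)=\frac12(\beta_\rL+\beta_\rR)+(\beta_\rL-\beta_\rR)W(x)$, with $W^L$ in place of $W$ on the circle.
The energy weighted by this profile is $\cG=\frac12{:}\ip{\Phi}{M\Phi}{:}$, where
\begin{equation}
\label{M}
M=\beta^{1/2}h_\lambda(P)\beta^{1/2}
\qquad\text{or}\qquad
M=\tfrac12\bigl(\beta h_\lambda(P)+h_\lambda(P)\beta\bigr).
\end{equation}
The two choices weight the pair interaction by the geometric and the arithmetic mean of $\beta(x)$ and $\beta(y)$.
The first is always positive.
For the second, which is the choice of \cite{LLMM2}, we assume the stability condition $M\ge c>0$ uniformly in $L$.
The initial state is the normalized $e^{-\cG}$ in the neutral sector, again shifted by \eqref{m0}.

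In all cases $\Omega^L_t$ denotes the initial state evolved with $H_{\lambda'}$ for a time $t$.

\paragraph{The generalized Gibbs ensemble.}
A plasmon of $H_{\lambda'}$ with momentum $p$ has energy $|\omega(p)|$ and group velocity $v^{\rm g}(p)=\sgn(p)\,\omega'(p)$.
Let $\beta_*(p)=\beta_\rR$ where $v^{\rm g}(p)<0$, and $\beta_*(p)=\beta_\rL$ otherwise.
Define
\begin{equation}
\label{n}
2n(p)+1=\frac12\left(\frac{K_\lambda(p)}{K_{\lambda'}(p)}+\frac{K_{\lambda'}(p)}{K_\lambda(p)}\right)
\coth\frac{\beta_*(p)|\omega_\lambda(p)|}{2},
\qquad
I=\frac{\mu}{2\pi}\frac{K_\lambda(0)v_{\lambda'}(0)}{v_\lambda(0)},
\end{equation}
with $\coth$ replaced by $1$ at zero temperature.
Let $\hat n_p$ be the plasmon number operators of $H_{\lambda'}$.
The GGE $\Omega^L_\infty$ is the state with density matrix proportional to
\begin{equation}
\label{GGE}
\exp\Bigl(-\sum_{p\neq0}\ln\bigl(1+1/n(p)\bigr)\,\hat n_p\Bigr)
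\qquad\text{in the sector}\quad Q_\pm=\pm\lfloor LI/2v_F\rfloor .
\end{equation}
Modes with $n(p)=0$ are empty.
This state is invariant under translations and under the evolution.

We shall use two conditions on the dispersion relation:
\begin{enumerate}
\item[(D)] $\int f(p)e^{it\omega(p)}dp\to0$ as $t\to\infty$, for every $f\in L^1(\R)$;
\item[(N)] $\omega$ is $C^1$, with $\omega'\ne0$, on an open set whose complement has measure zero.
\end{enumerate}
A change of variables and the Riemann--Lebesgue lemma show that (N) implies (D).
The positivity assumption of \cite{LLMM} is a special case of (N).

Let $\cA_\ell$ be the $C^*$-algebra generated by the operators $\psi^q_r(f)=\int f\psi^q_r$, $f\in L^2([-\ell,\ell])$.
It does not depend on $L>2\ell$.
Its elements are the \emph{local observables}, and we put
\[
\|\Omega-\tilde\Omega\|_\ell=\sup\{|\Omega(A)-\tilde\Omega(A)|:A\in\cA_\ell,\ \|A\|\le1\}.
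\]

\begin{proposition}
\label{Prop:TD}
For every $t$ and every local observable $A$, the limit $\Omega_t(A)=\lim_{L\to\infty}\Omega^L_t(A)$ exists.
So do the limits $R(x,t)$ and $I(x,t)$ of the expectations of $\rho(x)$ and $j(x)$.
If $T_\rL=T_\rR$ or if \textnormal{(N)} holds, then $\Omega_\infty(A)=\lim_{L\to\infty}\Omega^L_\infty(A)$ exists as well.
\end{proposition}

All correlation functions of these states are given by formula \eqref{factor} below.
Our main result is the following.

\begin{theorem}
\label{Thm:Main}
Let $T_\rL=T_\rR\ge0$ and $\mu\neq0$.
\begin{enumerate}
\item[(a)] The following are equivalent:
\begin{enumerate}
\item[(i)] condition \textnormal{(D)} holds;
\item[(ii)] $\|\Omega_t-\Omega_\infty\|_\ell\to0$ as $t\to\infty$, for every $\ell$;
\item[(iii)] $\Omega_t(A)$ has a limit for every local observable $A$;
\item[(iv)] $I(\cdot,t)$ has a limit in the sense of distributions.
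\end{enumerate}
In this case $R(x,t)\to0$ and $I(x,t)\to I$ locally uniformly in $x$.
The implication \textnormal{(i)}$\Rightarrow$\textnormal{(ii)} also holds for $\mu=0$.
\item[(b)] If every level set of $\omega$ has measure zero, then $\tau^{-1}\int_0^\tau\|\Omega_t-\Omega_\infty\|_\ell\,dt\to0$ as $\tau\to\infty$, for every $\ell$.
Otherwise there is no sequence of times tending to infinity along which $\Omega_t(A)\to\Omega_\infty(A)$ for all local $A$.
\item[(c)] With no condition on $\omega$, the time averages of $R(x,t)$ and $I(x,t)$ converge to $0$ and $I$.
\end{enumerate}
\end{theorem}

For $\lambda=\lambda'$ and $T=0$ we have $n=0$.
The limit is then the ground state of $H_\lambda$ in a charged sector, which is the state of \cite[Theorem~2.3]{LLMM}.
Thus the agreement found there for the two-point function extends to all local observables.
For $\lambda\ne\lambda'$, no conserved quantities of higher order in the $\hat n_p$ are needed.

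\begin{remark}
\label{Rem:Examples}
If $\int e^{a|x|}|V(x)|\,dx<\infty$ for some $a>0$, then $\omega$ is real analytic and non-constant, so (N) holds at every stable coupling.
An example is the potential $\hV(p)=(\pi v_F/2)\sech(ap)$ plotted in \cite{LLMM}.
Here $\omega'(p)$ has the sign of $2-\lambda'(u\tanh u-2)\sech u$, where $u=ap$.
For $\lambda'\ge21$ this is negative at $u=3$, so the theorem of \cite{LLMM} does not apply.

Some condition on $\omega$ is nevertheless needed.
Take a smooth, odd, non-decreasing $\omega$ that equals $v_Fp$ outside two short intervals away from $0$ and is constant on part of each.
Then $\lambda'\hV=(\pi v_F/2)(\omega^2/v_F^2p^2-1)$ belongs to $C_c^\infty$ and can be made uniformly as small as we wish.
Condition (D) fails, and the current has no limit.
In particular, the hypothesis $\omega'>0$ of \cite{LLMM} cannot be relaxed to $\omega'\ge0$.
\end{remark}

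\begin{theorem}
\label{Thm:Rate}
Let $T_\rL=T_\rR=T\ge0$ and let $V$ be a Schwartz function.
\begin{enumerate}
\item[(a)] If $\omega'$ has no zeros, then $\|\Omega_t-\Omega_\infty\|_\ell=O(t^{-2})$.
If also $T>0$ or $\lambda=\lambda'$, the decay is faster than any power.
\item[(b)] If $\omega'$ has zeros, all of finite order, and the largest order is $k-1$, then $\|\Omega_t-\Omega_\infty\|_\ell=O(t^{-1/k})$.
For $\mu\ne0$ this is sharp: $\limsup_{t\to\infty}t^{1/k}\|\Omega_t-\Omega_\infty\|_\ell>0$ for every $\ell>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{Thm:Two}
Let $T_\rL,T_\rR>0$ and $\mu$ be arbitrary, and assume \textnormal{(N)}.
Then $\|\Omega_t-\Omega_\infty\|_\ell\to0$ for every $\ell$, and $R(x,t)\to0$ and $I(x,t)\to I$ locally uniformly.
\end{theorem}

Thus each plasmon takes the temperature of the side it comes from, as decided by its group velocity and not by its momentum.
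This is the rule known for classical harmonic crystals \cite{DKM}.
For $\lambda=\lambda'$ it is also what the hydrodynamic solution in \cite{Mo} predicts.

In \cite{LLMM} the chemical potentials $\mu_\pm$ of the final state are read off from the phase $e^{-ir(\mu_r-\mu_0)(x-y)/v_F}$ of its two-point function.
By \eqref{factor}, this phase is $e^{-i\pi I(x-y)/v_F}$ in $\Omega_\infty$.
Hence $I/(\mu_+-\mu_-)=1/2\pi=e^2/h$ in all the cases above.
The heat current of the final state, which is $\cJ=\int\frac{dp}{2\pi}\,v^{\rm g}(p)|\omega(p)|n(p)$ as in \cite{LLMM2,Mo}, behaves differently.

\begin{corollary}
\label{Cor:Heat}
Let $\lambda=\lambda'$, $T_\rL>T_\rR>0$, and $\int(1+|x|)|V(x)|\,dx<\infty$, and assume \textnormal{(N)}.
If $N(E)$ is the number of solutions $p>0$ of $\omega(p)=E$, then
\begin{equation}
\cJ=\int_0^\infty\frac{dE}{2\pi}\,N(E)\left(\frac{E}{e^{\beta_\rL E}-1}-\frac{E}{e^{\beta_\rR E}-1}\right)
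\ \ge\ \frac{\pi}{12}\bigl(T_\rL^2-T_\rR^2\bigr),
\end{equation}
with equality if and only if $\omega'\ge0$ everywhere.
\end{corollary}

\section{Gaussian states and fermion correlation functions}
\label{Sec:Gauss}

We fix $\delta=\varepsilon/2$ and $s=(1+\delta)/2$, so that $\frac12<s<\frac12+\delta\le1$.
Let $\Lambda=(1+P^2)^{1/2}$, and let $H^\gamma$ denote the Sobolev spaces of $\mathbb C^2$-valued functions on the circle or on the line.
Note that $H^s$ embeds in the continuous functions.

We need three standard facts about bosonization on the circle \cite{CH,LM}; see also \cite[Secs.~3 and 7]{LLMM}.
For real $u\in H^s$ let $\Phi(u)=\sum_r\int u_r\rho_r$, and let $\Sigma=\sigma_zP/2\pi$.
\begin{enumerate}
\item[(B1)] $[\Phi(u),\Phi(\tilde u)]=\ip{u}{\Sigma\tilde u}$.
The operators $e^{i\Phi(u)}$ act irreducibly on each joint eigenspace of $Q_\pm$.
In the free vacuum, $\Omega^L_\vac(e^{i\Phi(u)})=e^{-\ip{u}{|P|u}/8\pi}$.
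\item[(B2)] The automorphism $\alpha_a(A)=e^{i\Phi(a)}Ae^{-i\Phi(a)}$ is a gauge transformation:
$\alpha_a(\psi^q_r(f))=\psi^q_r(e^{iqa_r}f)$ and $\alpha_a(\Phi(u))=\Phi(u)-\ip{\sigma_za'}{u}/2\pi$.
\item[(B3)] Klein factors map the neutral sector onto the sector $Q_r=k_r$.
Conjugation by them shifts $\rho_r$ by $k_r/L$ and multiplies $\psi^q_r(x)$ by $e^{-2\pi iqrk_rx/L}$.
\end{enumerate}

A \emph{Gaussian state with data} $(m,\Gamma)$ is a density matrix in one charge sector such that
\begin{equation}
\Omega(e^{i\Phi(u)})=\exp\Bigl(i\ip{m}{u}-\tfrac12\ip{u}{Cu}\Bigr),\qquad C=\frac{|P|}{4\pi}+\Gamma .
\end{equation}
We require that the mean $m$ be continuous, and that $\Gamma$ be a real symmetric operator which annihilates constants and has finite norm $\|\Gamma\|_\delta:=\|\Lambda^\delta\Gamma\Lambda^\delta\|$.

\subsection{Correlation functions}

Fix indices $(q_j,r_j)$ for $j=1,\dots,N$.
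A state $\Omega$ defines the multilinear form $\Omega(\psi^{q_1}_{r_1}(f_1)\cdots\psi^{q_N}_{r_N}(f_N))$ on $L^2([-\ell,\ell])$, which is bounded by $\prod_j\|f_j\|_2$.
For a state in one charge sector the form vanishes unless $\sum_{j:r_j=r}q_j=0$ for both values of $r$.
We assume this neutrality from now on.

Let $\cB$ be the Banach algebra of functions $F=\sum_k u_{k1}(x_1)\cdots u_{kN}(x_N)$ on $[-\ell,\ell]^N$ with continuous $u_{kj}$.
Its norm is the infimum of $\sum_k\prod_j\|u_{kj}\|_\infty$.
It acts on bounded multilinear forms $\Theta$ by
\[
(F\cdot\Theta)(f_1,\dots,f_N)=\sum_k\Theta(u_{k1}f_1,\dots,u_{kN}f_N).
\]
Replacing the $u_{kj}$ by step functions on a fine partition shows that the right-hand side is a limit of Riemann sums involving only the values of $F$.
So it does not depend on the representation.
Moreover $\|F\cdot\Theta\|\le\|F\|_\cB\|\Theta\|$ and $(F\tilde F)\cdot\Theta=F\cdot(\tilde F\cdot\Theta)$.
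This is the meaning of the product of a correlation function with $F$.

For a real symmetric kernel $X$, let $\|X\|_1$ be the trace norm of $\Lambda^sX\Lambda^s$.
If it is finite, then $X=\sum_kc_k|e_k\rangle\langle e_k|$ with real $e_k$ orthonormal in $H^s$ and $\sum_k|c_k|=\|X\|_1$.
Hence, for real $a\in H^s$, the function
\begin{equation}
F_{a,X}=\exp\Bigl(i\sum_jq_ja_{r_j}(x_j)-\frac12\sum_{j,k}q_jq_kX_{r_jr_k}(x_j,x_k)\Bigr)
\end{equation}
lies in $\cB$ and depends continuously on $(a,X)$.
Separating the signs of the $c_k$ gives $X=X_+-X_-$ with $X_\pm\ge0$.
If $\xi_k$ are independent standard normal variables, then $b_\pm=\sum_{\pm c_k>0}|c_k|^{1/2}\xi_ke_k$ are centered Gaussian elements of $H^s$ with covariances $X_\pm$, and
\begin{equation}
\label{bpm}
\E\|b_+\|_{H^s}^2+\E\|b_-\|_{H^s}^2=\|X\|_1 .
\end{equation}
Taking the expectation of $\prod_je^{iq_j(a+b_\pm)_{r_j}(x_j)}$ in $\cB$ and using (B2), we get for any state
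\begin{equation}
\label{average}
\E\,[\Omega\circ\alpha_{a+b_\pm}]=F_{a,X_\pm}\cdot\Omega .
\end{equation}

\begin{lemma}
\label{Lem:Factor}
For a Gaussian state with data $(m,\Gamma)$,
\begin{equation}
\label{factor}
\Omega\Bigl(\prod_j\psi^{q_j}_{r_j}(x_j)\Bigr)
=e^{-i\ip{g}{m}-\frac12\ip{g}{\Gamma g}}\;\Omega^L_\vac\Bigl(\prod_j\psi^{q_j}_{r_j}(x_j)\Bigr),
\end{equation}
where $g_r(y)=2\pi r\sum_{j:r_j=r}q_j\theta(x_j-y)$ and $\theta$ is the Heaviside function.
\end{lemma}

\begin{proof}
By (B3) it suffices to treat the neutral sector, where $m$ has mean zero.
Let $\cK_0=-2\pi\sigma_z\partial_x^{-1}$ on functions of mean zero, and put $a=\cK_0m$ and $X=\cK_0\Gamma\cK_0^*$.
Since $s<\frac12+\delta$, the operator $\Lambda^{s-1-\delta}$ on the circle is Hilbert--Schmidt, so $\|X\|_1<\infty$.

By (B2), the states $\E[\Omega\circ\alpha_{b_-}]$ and $\E[\Omega^L_\vac\circ\alpha_{a+b_+}]$ agree on all $e^{i\Phi(u)}$.
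Both are density matrices in the neutral sector, so they are equal by (B1).
By \eqref{average}, $F_{0,X_-}\cdot\Omega=F_{a,X_+}\cdot\Omega^L_\vac$.
Multiplying by $F_{0,-X_-}$ gives $\Omega=F_{a,X}\cdot\Omega^L_\vac$.
By neutrality, $F_{a,X}$ is the factor in \eqref{factor}.
\end{proof}

\subsection{Thermodynamic limit and local distance}

Choose a real $\chi\in C_c^\infty((-2\ell,2\ell))$ equal to $1$ on $[-\ell,\ell]$, and set
\begin{equation}
(\cK u)(x)=-2\pi\sigma_z\,\chi(x)\int_{-\infty}^x\chi(y)u(y)\,dy .
\end{equation}
The operator $\cK$ maps $H^\gamma(\R)$ boundedly to $H^{\gamma+1}(\R)$ for every $\gamma$, and its range consists of functions supported in $[-2\ell,2\ell]$.
Since $1+\delta-s>\frac12$, it follows that $Z=\Lambda^s\cK\Lambda^{-\delta}$ is Hilbert--Schmidt.
By neutrality, the factor in \eqref{factor} equals $F_{\cK m,\cK\Gamma\cK^*}$ on $[-\ell,\ell]^N$.
We define
\begin{equation}
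d_\ell(\Omega,\tilde\Omega)=\sup_{|x|\le2\ell}|m(x)-\tilde m(x)|+\|\cK(\Gamma-\tilde\Gamma)\cK^*\|_1 .
\end{equation}

We have $\Lambda^s\cK\Gamma\cK^*\Lambda^s=Z(\Lambda^\delta\Gamma\Lambda^\delta)Z^*$.
Approximating $Z$ by operators of finite rank therefore gives
\begin{equation}
\label{weak}
\sup_k\|\Gamma_k\|_\delta<\infty\ \text{ and }\ \Gamma_k\to\Gamma\text{ weakly}
\quad\Longrightarrow\quad\|\cK(\Gamma_k-\Gamma)\cK^*\|_1\to0 .
\end{equation}
This also applies to operators $\Gamma_k$ on circles of growing length.
Indeed, we may replace $\Gamma_k$ by $\tilde\chi\Gamma_k\tilde\chi$, where $\tilde\chi$ is a fixed cutoff equal to $1$ on $[-2\ell,2\ell]$.
By interpolation, multiplication by $\tilde\chi$ maps $H^\delta$ of the circle to $H^\delta(\R)$ with a bound independent of $L$.

Call a family of Gaussian states $\Omega^L$ \emph{regular with bound} $B$ if $\|\Gamma^L\|_\delta\le B$, if $m^L\to m$ locally uniformly, and if $\ip{u}{\Gamma^L\tilde u}\to\ip{u}{\Gamma\tilde u}$ for all $u,\tilde u\in C_c^\infty$.
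Then also $\|\Gamma\|_\delta\le B$.

\begin{lemma}
\label{Lem:Norm}
A regular family converges on all local observables to a state $\Omega$, which is given by \eqref{factor} with the limiting data and the free vacuum on the line.
For two regular families with bound $B$,
\begin{equation}
\label{Lip}
\|\Omega-\tilde\Omega\|_\ell\le C(\ell,B)\,d_\ell(\Omega,\tilde\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The two-point function of $\Omega^L_\vac$ converges on $L^2([-\ell,\ell])$.
By Wick's theorem, $\Omega^L_\vac$ converges on all monomials.
By \eqref{weak}, the factors in \eqref{factor} converge in $\cB$.
Hence $\Omega^L$ converges on monomials, and by density on $\cA_\ell$.

The norm is lower semicontinuous under this limit, and $d_\ell$ converges by \eqref{weak}.
So it suffices to prove \eqref{Lip} on the circle, with a constant independent of $L$.

Let $b\in H^s$ be real and supported in $[-2\ell,2\ell]$.
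In the state $\Omega$, the variable $Y=\Phi(b)-\Omega(\Phi(b))$ is centered and Gaussian, with variance $\sigma^2\le C(B)\|b\|_{H^s}^2$.
Let $\xi$ be the square root of the density matrix.
In the Hilbert--Schmidt inner product,
\[
\Omega(\alpha_b(A))=\ip{e^{-iY}\xi}{Ae^{-iY}\xi},\qquad\|Y\xi\|=\sigma,\qquad\|Y^2\xi\|=\sqrt3\,\sigma^2 .
\]
The average of this expression over $\pm b$ is $\ip{(\cos Y)\xi}{A(\cos Y)\xi}+\ip{(\sin Y)\xi}{A(\sin Y)\xi}$.
Therefore
\begin{equation}
\label{onestep}
\|\Omega\circ\alpha_b-\Omega\|\le2\sigma,\qquad
\bigl\|\tfrac12(\Omega\circ\alpha_b+\Omega\circ\alpha_{-b})-\Omega\bigr\|\le(\sqrt3+1)\sigma^2 .
\end{equation}

Now put $a=\cK(m-\tilde m)$ and $X=\cK(\Gamma-\tilde\Gamma)\cK^*=X_+-X_-$.
The corresponding $b_\pm$ are supported in $[-2\ell,2\ell]$.
By Lemma~\ref{Lem:Factor} and \eqref{average},
\[
\E\,[\Omega\circ\alpha_{b_-}]=\E\,[\tilde\Omega\circ\alpha_a\circ\alpha_{b_+}]\qquad\text{on }\cA_\ell .
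\]
The laws of $b_\pm$ are symmetric.
We apply the second bound in \eqref{onestep} to $\Omega$ and to $\tilde\Omega\circ\alpha_a$, and the first bound to $\tilde\Omega$.
With \eqref{bpm} this gives $\|\Omega-\tilde\Omega\|_\ell\le C(\|a\|_{H^s}+\|X\|_1)$, which proves \eqref{Lip}.
\end{proof}

\section{Evolution following a quench: Proof of Proposition~\ref{Prop:TD}}
\label{Sec:Evolution}

Regard $L^2$ of the circle as the subspace $L^2([-L/2,L/2])$ of $L^2(\R)$, and extend the periodic momentum operator by zero to an operator $P^L$.
For $u\in C_c^\infty$ we have $P^Lu=Pu$ once $L$ is large.
Hence $P^L\to P$ in the strong resolvent sense.
Since $P$ has absolutely continuous spectrum,
\begin{equation}
\label{strong}
f(P^L)\to f(P)\ \text{ strongly, for every bounded $f$ that is continuous a.e.}
\end{equation}

The initial state is Gaussian, and both components of its mean are given by \eqref{m0}.
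At a uniform inverse temperature $\beta\le\infty$, its covariance on the non-zero modes is the Fourier multiplier
\begin{equation}
\label{Cbeta}
C^\beta(p)=\frac{|p|}{4\pi}\coth\frac{\beta|\omega_\lambda(p)|}{2}\;e^{2\varphi_\lambda(p)\sigma_x}.
\end{equation}
By (V1) and (V2), $C^\beta(p)-|p|/4\pi=O((1+|p|)^{-2\delta})$.
Thus $\|\Gamma^L_0\|_\delta$ is bounded in $L$, and $\Gamma_0^L\to\Gamma_0$ strongly.
For a temperature profile the same two statements are proved in Appendix~\ref{App:Profile}.

The Heisenberg equation $\partial_t\Phi=-i\Sigma h_{\lambda'}\Phi$ has the solution $\Phi(t)=U_t(P)\Phi$, where
\begin{equation}
U_t=e^{\varphi_{\lambda'}\sigma_x}e^{-it\omega\sigma_z}e^{-\varphi_{\lambda'}\sigma_x}.
\end{equation}
Hence $\Omega^L_t$ is Gaussian, with mean $U_tm_0^L$ and
\begin{equation}
\label{Gammat}
\Gamma_t^L=U_t\Gamma^L_0U_t^*+\frac{|P^L|}{4\pi}(U_tU_t^*-1).
\end{equation}
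Since $U_tU_t^*-1=O(\varphi_{\lambda'})$ uniformly in $t$, the norm $\|\Gamma^L_t\|_\delta$ is bounded uniformly in $L$ and $t$.
By \eqref{strong}, $\Gamma_t^L$ converges strongly to the corresponding operator $\Gamma_t$ on the line.

The Fourier coefficient of $W^L$ at $p=2\pi k/L$ is $2i\hat w(p)/p$ for odd $k$, and zero for even $k$.
Pairing $p$ with $-p$, we see that the mean at time $t$ is a Riemann sum of mesh $4\pi/L$ for
\begin{equation}
\label{mt}
m_{r,t}(x)=\frac{\mu}{4\pi^2}\int_\R dp\,\frac{\kappa(p)\hat w(p)}{p}
\Bigl(r\frac{v_{\lambda'}(p)}{v_F}\sin(t\omega)\cos(px)-\cos(t\omega)\sin(px)\Bigr).
\end{equation}
The integrand is bounded, continuous a.e., and exponentially decaying, so the sums converge locally uniformly in $x$.
Thus $\Omega^L_t$ is a regular family, with a bound independent of $t$.
Moreover $R=m_{+,t}+m_{-,t}$ and $I(\cdot,t)=v_F(m_{+,t}-m_{-,t})$, as in \cite{LLMM}.

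The state \eqref{GGE} is Gaussian as well.
Its mean tends to $m_{r,\infty}=rI/2v_F$, and its covariance on the non-zero modes is the multiplier
\begin{equation}
\label{Cinf}
C_\infty(p)=\frac{|p|}{4\pi}\,e^{\varphi_{\lambda'}\sigma_x}
\begin{pmatrix}2n(|p|)+1&0\\0&2n(-|p|)+1\end{pmatrix}e^{\varphi_{\lambda'}\sigma_x}.
\end{equation}
The function $\Gamma_\infty=C_\infty-|p|/4\pi$ is $O((1+|p|)^{-2\delta})$.
It is continuous a.e.\ if $T_\rL=T_\rR$ or if (N) holds.
So this family is regular too, and Lemma~\ref{Lem:Norm} completes the proof. \qed

\section{Approach to steady state: Proof of Theorem~\ref{Thm:Main}}
\label{Sec:Approach}

\subsection{Convergence}

Let $G=\kappa\hat wv_{\lambda'}/v_F$, and choose $p_0>0$ such that $\hV$ is absolutely continuous on $[0,p_0]$.
We remove the pole in \eqref{mt} with the identity
\[
\int_0^{p_0}\frac{\omega'(p)}{\omega(p)}\sin(t\omega(p))\,dp=\int_0^{t\omega(p_0)}\frac{\sin E}{E}\,dE=\frac\pi2+O(t^{-1}),
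\]
which does not require $\omega$ to be monotone.
Since $m_{r,\infty}=r\mu G(0)/4\pi$, we obtain
\begin{equation}
\label{mdiff}
m_{r,t}(x)-m_{r,\infty}=O(t^{-1})+\operatorname{Re}\int_0^\infty e^{it\omega(p)}\Psi_r(p,x)\,dp,
\end{equation}
where
\begin{equation}
\label{Psi}
\Psi_r(p,x)=-\frac{\mu}{2\pi^2}\left[ir\left(\frac{G(p)\cos px}{p}-G(0)\mathbf 1_{p<p_0}\frac{\omega'(p)}{\omega(p)}\right)+\kappa(p)\hat w(p)\frac{\sin px}{p}\right].
\end{equation}
We have $\omega'/\omega=1/p+v_{\lambda'}'/v_{\lambda'}$.
So (V3) shows that $\Psi_r$ is integrable in $p$ with values in $C([-2\ell,2\ell])$.
In particular, $m_t$ is locally bounded, uniformly in $t$.
The time average of $e^{it\omega(p)}$ tends to zero for every $p\neq0$, so part (c) follows by dominated convergence.

Next we compute $U_tC^\beta U_t^*$ from \eqref{Cbeta}.
The part that does not depend on $t$ is \eqref{Cinf}, because $K_\lambda/K_{\lambda'}+K_{\lambda'}/K_\lambda=2\cosh2(\varphi_\lambda-\varphi_{\lambda'})$.
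The remainder is
\begin{equation}
\label{Xi}
\begin{gathered}
\Gamma_t(p)-\Gamma_\infty(p)=e^{-2it\omega}\,\Xi(p)+e^{2it\omega}\,\Xi(p)^*,\\
\Xi=\frac{|p|}{4\pi}\coth\frac{\beta|\omega_\lambda|}{2}\,\sinh2(\varphi_\lambda-\varphi_{\lambda'})\;
e^{\varphi_{\lambda'}\sigma_x}\begin{pmatrix}0&1\\0&0\end{pmatrix}e^{\varphi_{\lambda'}\sigma_x}.
\end{gathered}
\end{equation}
Let $Z_p:\mathbb C^2\to L^2$ be the map $z\mapsto\Lambda^s\cK(e^{ipx}z)$.
Its norm is $O((1+|p|)^{s-1})$, and
\begin{equation}
\label{Gdiff}
\Lambda^s\cK(\Gamma_t-\Gamma_\infty)\cK^*\Lambda^s=\int_\R\frac{dp}{2\pi}\,e^{-2it\omega(p)}Z_p\Xi(p)Z_p^*+\text{h.c.}
\end{equation}
The amplitude has trace norm $O((1+|p|)^{2s-2-2\delta})$, which is integrable.

By \eqref{Lip}, \eqref{mdiff}, and \eqref{Gdiff}, the distance $\|\Omega_t-\Omega_\infty\|_\ell$ is at most $O(t^{-1})$ plus the norms of finitely many integrals $\int e^{ijt\omega}\Psi\,dp$.
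Here $j\in\{1,\pm2\}$, and each $\Psi$ is a fixed integrable function with values in a Banach space.
Approximating $\Psi$ by simple functions reduces these to the scalar integrals $\int_Se^{ijt\omega}dp$ over sets $S$ of finite measure.

Under (D) the scalar integrals tend to zero.
This proves (i)$\Rightarrow$(ii) for every $\mu$, together with the limits of $R$ and $I$.
If the level sets of $\omega$ are null, the image under $\omega$ of Lebesgue measure on $S$ has no atoms.
By Wiener's theorem, the modulus of its Fourier transform then tends to zero in time average.
This proves the first half of (b).

\subsection{The converse statements}

Clearly (ii) implies (iii).
Suppose that $\Omega_{t_k}$ converges on all local observables.
For $x\ne y$, Lemma~\ref{Lem:Norm} gives
\begin{equation}
\label{twopoint}
\Omega_t(\psi^+_r(x)\psi^-_r(y))=\frac{iF_t(x,y)}{2\pi r(x-y)},\qquad
F_t=|F_t|\exp\Bigl(-2\pi ir\int_y^xm_{r,t}\Bigr).
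\end{equation}
The operators $\Gamma_t$ are uniformly bounded, and so is $m_t$ on compact sets.
Hence on compact sets the functions $F_t$ are equicontinuous, bounded, and bounded away from zero.
It follows that $F_{t_k}$ converges locally uniformly.
For small $|x-y|$ the phase of $F_t$ determines $\int_y^xm_{r,t}$, so $m_{t_k}$ converges in distributions.
If the limiting state is $\Omega_\infty$, the limit of $m_{t_k}$ is $m_\infty$.
In particular, (iii) implies (iv).

Differentiating \eqref{mt} gives
\begin{equation}
\label{derivs}
\begin{aligned}
\partial_xI(x,t)&=-\frac{\mu}{2\pi^2}\int_\R\kappa\hat wv_{\lambda'}\sin(t\omega)\sin(px)\,dp,\\
\partial_xR(x,t)&=-\frac{\mu}{2\pi^2}\int_\R\kappa\hat w\cos(t\omega)\cos(px)\,dp.
\end{aligned}
\end{equation}
Assume (iv).
By (c), the limit of the current is the constant $I$, so $\partial_xI(\cdot,t)\to0$.
Let $S(p)$ be a weak-$*$ cluster point of $\sin(t\omega)$ in $L^\infty(\R)$ as $t\to\infty$.
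It is odd, so by \eqref{derivs} the integrable function $\kappa\hat wv_{\lambda'}S$ has vanishing Fourier transform.
Since $\kappa\hat wv_{\lambda'}>0$, we get $S=0$.
Thus $\sin(t\omega)\to0$ weak-$*$.

For every fixed $\tau$ it follows that
\[
\sin(\tau\omega)\cos(t\omega)=\sin((t+\tau)\omega)-\cos(\tau\omega)\sin(t\omega)\to0\quad\text{weak-}*.
\]
Any cluster point of $\cos(t\omega)$ is therefore annihilated by $\sin(\tau\omega)$ for all rational $\tau$.
It vanishes, because $\omega\ne0$ for $p\ne0$.
This proves (i).

Finally, suppose $\Omega_{t_k}\to\Omega_\infty$ on local observables.
Then both expressions in \eqref{derivs} tend to zero along $t_k$, and the same cluster point argument gives $e^{it_k\omega}\to0$ weak-$*$.
If a level set $S$ of $\omega$ has positive measure, this contradicts $|\int_Se^{it_k\omega}dp|=|S|$.
This proves the second half of (b). \qed

\section{Rate of convergence: Proof of Theorem~\ref{Thm:Rate}}
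\label{Sec:Rate}

Now $\omega$ is smooth, $\omega'(0)>0$, and $\omega'-v_F$ is a Schwartz function.
So $\omega'$ has finitely many zeros in both parts of the theorem.
Choose $p_0$ such that $\omega'>0$ on $[-p_0,p_0]$.
Let $\zeta\in C_c^\infty((-\omega(p_0),\omega(p_0)))$ be even and equal to $1$ near $0$.
In \eqref{Psi} we replace $\mathbf 1_{p<p_0}$ by $\zeta(\omega(p))\mathbf 1_{|p|<p_0}$.
The error term in \eqref{mdiff} then decays faster than any power.
The amplitude $\Psi_r$ becomes a Schwartz function of $p\in\R$, and by parity the integral in \eqref{mdiff} can be replaced by one half of the integral over $\R$.

The derivatives of $Z_p$ obey bounds of the same form as $Z_p$.
Hence the amplitude in \eqref{Gdiff} is a Schwartz function if $T>0$, and is $|p|$ times a Schwartz function if $T=0$.
It vanishes if $\lambda=\lambda'$.

We use a smooth partition of unity in $p$.
Away from the zeros of $\omega'$, integration by parts gives decay faster than any power, except for a term $O(t^{-2})$ from the factor $|p|$ at the origin.
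Near a zero of order $j-1$, van der Corput's lemma \cite[Ch.~VIII]{St} bounds $\int e^{it\omega}dp$ over any subinterval by $Ct^{-1/j}$.
One integration by parts extends this bound to smooth amplitudes with values in a Banach space.
This proves the upper bounds for $d_\ell(\Omega_t,\Omega_\infty)$, and hence for the norm.

For the lower bound, take $r=+$ in \eqref{twopoint} and let $S_\infty(x,y)$ be the two-point function of $\Omega_\infty$.
It is smooth and non-zero off the diagonal.
Let $u$ be real, smooth, and compactly supported in $\{(x,y)\in(-\ell,\ell)^2:x\ne y\}$.
Then
\[
A=\iint\frac{u(x,y)}{S_\infty(x,y)}\,\psi^+_+(x)\psi^-_+(y)\,dx\,dy
\]
belongs to $\cA_\ell$, since its kernel has an absolutely convergent Fourier series.
We have $\Omega_t(A)-\Omega_\infty(A)=\iint u\,(F_t/F_\infty-1)$.
By the bound on $d_\ell$, the exponent of $F_t/F_\infty$ is $O(t^{-1/k})$.
Therefore
\begin{equation}
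\label{lower}
\operatorname{Im}\bigl(\Omega_t(A)-\Omega_\infty(A)\bigr)
=-2\pi\iint u(x,y)\int_y^x(m_{+,t}-m_{+,\infty})+O(t^{-2/k}).
\end{equation}

Let $p_j>0$ be the zeros of $\omega'$ of order $k-1$.
The method of stationary phase \cite[Ch.~VIII]{St} gives, locally uniformly in $x$,
\[
t^{1/k}\bigl(m_{+,t}(x)-m_{+,\infty}\bigr)=\operatorname{Re}\sum_jc_je^{it\omega(p_j)}\Psi_+(p_j,x)+o(1),\qquad c_j\ne0 .
\]
For $\mu\neq0$, each $\Psi_+(p_j,x)$ is a non-zero combination of $\cos p_jx$ and $\sin p_jx$.
These functions are linearly independent on every interval.
So for $E=\omega(p_1)$, the coefficient of $e^{itE}$ in the sum does not vanish identically on any interval.
We can thus choose $u$ such that this coefficient contributes to \eqref{lower}.
Since all $\omega(p_j)$ are positive, $t^{1/k}$ times \eqref{lower} is then a non-zero trigonometric polynomial in $t$, plus $o(1)$.
It does not tend to zero. \qed

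\section{Different temperatures: Proof of Theorem~\ref{Thm:Two}}
\label{Sec:Two}

The mean \eqref{mt} does not depend on the temperatures, and (N) implies (D).
So $m_t\to m_\infty$ locally uniformly by \eqref{mdiff}.
By \eqref{weak} and \eqref{Lip}, it remains to show that $\Gamma_t\to\Gamma_\infty$ weakly.

Let $\hat x$ be the position operator and put $\hat x_\tau=e^{-i\tau\omega(P)}\hat xe^{i\tau\omega(P)}$.
In Fourier space,
\[
(e^{ia\hat x_\tau/\tau}\hat u)(p)=e^{i\tau(\omega(p-a/\tau)-\omega(p))}\,\hat u(p-a/\tau).
\]
As $|\tau|\to\infty$ this converges in $L^2$ to $e^{-ia\omega'(p)}\hat u(p)$.
Thus $\hat x_\tau/\tau\to-\omega'(P)$ in the strong resolvent sense.
By (N), the limit has no kernel.
Let $\beta_r(p)=\beta_*(r|p|)$, which equals $\beta_\rL$ where $r\omega'(p)>0$ and $\beta_\rR$ where $r\omega'(p)<0$.
Since $\beta(x)$ is bounded and has the limits $\beta_\rL$ and $\beta_\rR$ at $-\infty$ and $+\infty$, we conclude that $\beta(\hat x_{rt})\to\beta_r(P)$ strongly as $t\to\infty$.
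The same holds for the square roots.
For either choice in \eqref{M}, therefore,
\begin{equation}
e^{-irt\omega(P)}Me^{irt\omega(P)}\to\beta_r(P)h_\lambda(P)\qquad\text{strongly}.
\end{equation}

By Appendix~\ref{App:Profile}, the initial covariance is $C(M,\Sigma)$ as defined in \eqref{CM}.
The unitaries $e^{irt\omega(P)}$ commute with $\Sigma$, so conjugating $C(M,\Sigma)$ amounts to conjugating $M$.
For the multiplier $M=\beta_rh_\lambda$, the operator $D$ in \eqref{CM} is $\beta_r\omega_\lambda\sigma_z$, and \eqref{CM} reduces to \eqref{Cbeta} with $\beta=\beta_r(p)$.
Lemma~\ref{Lem:Cont} and the boundedness of $\Gamma_0$ now give
\begin{equation}
\label{Gr}
\Gamma_{r,t}:=e^{-irt\omega(P)}\Gamma_0e^{irt\omega(P)}\to C^{\beta_r}(P)-\frac{|P|}{4\pi}\qquad\text{strongly}.
\end{equation}

Write $U_t=\sum_re^{-irt\omega}\Pi_r$ with $\Pi_r=e^{\varphi_{\lambda'}\sigma_x}\frac12(1+r\sigma_z)e^{-\varphi_{\lambda'}\sigma_x}$.
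Then
\[
U_t\Gamma_0U_t^*=\sum_{r,r'}\Pi_r\,\Gamma_{r,t}\,e^{-i(r-r')t\omega}\,\Pi_{r'}^* .
\]
The $\Gamma_{r,t}$ are self-adjoint and converge strongly, while $e^{\pm2it\omega}\to0$ weakly by (D).
So the terms with $r\ne r'$ tend to zero weakly.
By (D) again, the last term in \eqref{Gammat} tends weakly to $|P|(\sum_r\Pi_r\Pi_r^*-1)/4\pi$.
Altogether,
\[
\Gamma_t\to\sum_r\Pi_rC^{\beta_r}\Pi_r^*-\frac{|P|}{4\pi}\qquad\text{weakly}.
\]
The diagonal entries of $e^{-\varphi_{\lambda'}\sigma_x}C^{\beta_r}e^{-\varphi_{\lambda'}\sigma_x}$ both equal $|p|(2n(r|p|)+1)/4\pi$.
Hence the sum is \eqref{Cinf}, and the limit is $\Gamma_\infty$. \qed

\begin{proof}[Proof of Corollary~\ref{Cor:Heat}]
Of the two plasmons with momenta $\pm p$, the one with positive group velocity has temperature $T_\rL$ and the other has $T_\rR$.
Thus
\[
\cJ=\int_0^\infty\frac{dp}{2\pi}\,|\omega'(p)|\left(\frac{\omega}{e^{\beta_\rL\omega}-1}-\frac{\omega}{e^{\beta_\rR\omega}-1}\right),
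\]
and the area formula gives the stated expression.
The function $\omega$ is $C^1$ and maps $(0,\infty)$ onto itself, so $N\ge1$.
If $\omega'\ge0$, then $\omega$ is strictly increasing by (N), so $N=1$, and the integral equals $\pi(T_\rL^2-T_\rR^2)/12$.
If $\omega'<0$ somewhere, then $N\ge3$ on an interval and the inequality is strict.
\end{proof}

\section{Concluding remarks}
\label{Sec:Concl}

The results separate three mechanisms.
The time-averaged electrical current is fixed by the plasmons of vanishing momentum, and it has the same value whatever the dispersion does elsewhere.
Convergence of the state requires all modes to dephase, which is condition (D).
The heat current counts the plasmon branches at each energy.
It can therefore exceed its universal value for a strongly repulsive interaction, such as the one in Remark~\ref{Rem:Examples}.

At a uniform temperature our criterion for convergence is complete.
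For $T_\rL\ne T_\rR$ it is not.
The proof that (D) is necessary when $\mu\ne0$ applies unchanged, and (N) is sufficient.
We have not decided the potentials that satisfy (D) but not (N); none of them decays exponentially.
Also, Corollary~\ref{Cor:Heat} concerns the heat current of the limiting state.
We have not proved convergence of the unbounded energy current operator at a point.
Finally, the conjecture in \cite{LLMM} that the conductance remains universal in the absence of an exact solution is not addressed here.

\appendix

\section{Gibbs states with a temperature profile}
\label{App:Profile}

For a bounded, positive, invertible $M$ and a self-adjoint $\Sigma$, define
\begin{equation}
\label{CM}
C(M,\Sigma)=M^{-1/2}\phi(D)M^{-1/2},\qquad D=M^{1/2}\Sigma M^{1/2},\qquad\phi(z)=\frac z2\coth\frac z2 .
\end{equation}
We first work on the functions of mean zero on the circle.
Let $M$ be the compression of \eqref{M} to this space, and let $S=\sgn\Sigma$.
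There is a $c>0$, independent of $L$, such that
\begin{equation}
\label{hyp}
c\le M\le c^{-1},\qquad\|[P,M]\|\le c^{-1},\qquad\|\Lambda^{1/2+\delta}[M,S]\Lambda^{1/2+\delta}\|\le c^{-1}.
\end{equation}

The first bound is stability, and the second holds because $\beta'$ is bounded uniformly in $L$.
For the third, write $M$ as $2\pi v_F\beta$ plus the interaction term.
The interaction term maps $H^{-1/2-\delta}$ to $H^{1/2+\delta}$ by (V2), since $\beta$ and $\beta^{1/2}$ are bounded on $H^\gamma$ for $|\gamma|\le1$.
The commutator $[\beta,S]$ has matrix elements $\pm2\hat\beta(p-q)/L$ for $pq<0$, and zero otherwise.
Its block with $|p|,|q|\le1$ has norm at most $2\|\beta\|_\infty$.
In the remaining part $|p-q|=|p|+|q|\ge1$, where $\hat\beta$ decays exponentially, uniformly in $L$.
With the weights included, that part has a Hilbert--Schmidt norm bounded in $L$.

We use the following result \cite[Theorems~1 and 2]{NNS}.
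Consider a quadratic boson Hamiltonian with one-body part $\mathsf h>0$ and pairing part $\mathsf k$, where $\operatorname{Dom}\mathsf h\subset\operatorname{Dom}\mathsf k$.
Suppose that $\mathsf h^{-1/2}\mathsf k\mathsf h^{-1/2}$ has norm less than one, and that it and $\mathsf k\mathsf h^{-1/2}$ are Hilbert--Schmidt.
Then the Hamiltonian is self-adjoint, bounded below, and diagonalized by a unitarily implemented Bogoliubov transformation.

For $\cG$, the operators $\mathsf h$ and $\mathsf k$ are the diagonal and off-diagonal blocks of $|\Sigma|^{1/2}M|\Sigma|^{1/2}$ with respect to $S$.
The hypotheses follow from \eqref{hyp}, because $\Lambda^{-1/2-\delta}$ is Hilbert--Schmidt on the circle.
To identify the Gibbs state, put $\tilde\Phi=M^{1/2}\Phi$.
Then $\cG=\frac12\ip{\tilde\Phi}{\tilde\Phi}$ up to a constant, and $\tilde\Phi$ has commutator $D$.
Each pair of eigenvalues $\pm z$ of $D$ gives one oscillator of frequency $z>0$, and these frequencies grow linearly.
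So $e^{-\cG}$ is of trace class, and the covariance of $\tilde\Phi$ on such a pair is $z(\frac12+(e^z-1)^{-1})=\phi(z)$.
The Gibbs state is therefore Gaussian with covariance $C(M,\Sigma)$.

The next proof compares two operators through their squares, as is done in \cite{NNS}.

\begin{lemma}
\label{Lem:Bound}
Under \eqref{hyp}, the operator $\Gamma=C(M,\Sigma)-|P|/4\pi$ satisfies $\|\Gamma\|_\delta\le B$, where $B$ depends only on $c$.
\end{lemma}

\begin{proof}
Let $Y=M^{1/2}|\Sigma|M^{1/2}$.
By \eqref{hyp}, $M$ and $M^{-1}$ are bounded on $H^1$.
Hence, for $O=D$ and for $O=Y$, the norms $\|(1+|O|)y\|$, $\|\Lambda M^{1/2}y\|$, and $\|\Lambda M^{-1/2}y\|$ are equivalent.
By interpolation, for $0\le\gamma\le1$ the operators
\begin{equation}
\label{interp}
\Lambda^\gamma M^{-1/2}(1+|O|)^{-\gamma}\qquad\text{and}\qquad(1+|O|)^\gamma M^{-1/2}\Lambda^{-\gamma}
\end{equation}
are bounded in terms of $c$.
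We have
\[
\Gamma=M^{-1/2}\Bigl(\phi(D)-\tfrac12|D|\Bigr)M^{-1/2}+\tfrac12M^{-1/2}\bigl(|D|-Y\bigr)M^{-1/2}.
\]
The function $\phi(z)-|z|/2$ decays exponentially, so \eqref{interp} bounds the first term.
For the second, it suffices by \eqref{interp} to bound $(1+|D|)^\delta(|D|-Y)(1+Y)^\delta$.

Take eigenvectors $Dy=ay$ and $Y\tilde y=b\tilde y$, where $b>0$.
Then $\Sigma M^{1/2}y=aM^{-1/2}y$ and $|\Sigma|M^{1/2}\tilde y=bM^{-1/2}\tilde y$.
With $N=M^{-1/2}[M,S]M^{-1/2}$, this gives
\[
(a^2-b^2)\ip{y}{\tilde y}=\ip{Dy}{D\tilde y}-\ip{Yy}{Y\tilde y}=ab\,\ip{y}{N\tilde y}.
\]
Consequently
\[
\ip{y}{(|D|-Y)\tilde y}=\frac{\sqrt{|a|b}}{|a|+b}\,\ip{y}{\sgn(D)|D|^{1/2}NY^{1/2}\tilde y}.
\]
The prefactor equals $\int_0^\infty\sqrt{|a|}\,e^{-\tau|a|}\sqrt b\,e^{-\tau b}\,d\tau$.
By the Cauchy--Schwarz inequality in $\tau$, multiplying matrix elements by it changes an operator norm by a factor of at most $\frac12$.
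Thus
\[
\|(1+|D|)^\delta(|D|-Y)(1+Y)^\delta\|\le\tfrac12\|(1+|D|)^{1/2+\delta}N(1+Y)^{1/2+\delta}\|.
\]
The right-hand side is bounded by \eqref{interp} and the last inequality in \eqref{hyp}.
\end{proof}

\begin{lemma}
\label{Lem:Cont}
On $L^2(\R)$, let $c\le M_k\le c^{-1}$ and $M_k\to M$ strongly.
Let $\Sigma_k$ be self-adjoint, with $\Sigma_ku\to\Sigma u$ for $u\in C_c^\infty$.
Then $C(M_k,\Sigma_k)u\to C(M,\Sigma)u$ for $u\in C_c^\infty$.
\end{lemma}

\begin{proof}
The operators $M_k^{\pm1/2}$ converge strongly.
With $y_k=M_k^{-1/2}u$ and $y=M^{-1/2}u$, we have $y_k\to y$ and $D_ky_k=M_k^{1/2}\Sigma_ku\to Dy$.
Such vectors $y$ form a core for $D$, so $D_k\to D$ in the strong resolvent sense.
The function $\phi(z)/(z-i)$ is bounded and continuous.
Hence $\phi(D_k)y_k=\phi(D_k)(D_k-i)^{-1}(D_k-i)y_k\to\phi(D)y$.
\end{proof}

It remains to take $L\to\infty$.
Let $\Pi^L$ be the projection in $L^2(\R)$ onto the non-zero modes of the circle.
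Extend the finite-volume operator $M$ by the identity on the complement, and call the result $M^L$.
By \eqref{strong}, $\Pi^L\to1$ and $h_\lambda(P^L)\to h_\lambda(P)$ strongly.
Also $W^L\to W$ boundedly and pointwise.
So $M^L$ converges strongly to the operator \eqref{M} on the line.
The finite-volume covariance, extended by zero, is $C(M^L,\sigma_zP^L/2\pi)-(1-\Pi^L)$.
Lemmas~\ref{Lem:Bound} and \ref{Lem:Cont} now show that $\|\Gamma_0^L\|_\delta\le B$, and that $\Gamma^L_0$ converges strongly to $\Gamma_0=C(M,\Sigma)-|P|/4\pi$.
These are the two statements used in Sec.~\ref{Sec:Evolution}.

\end{document}
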